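# Exactly Solvable Multicomponent Log-Gases and Root Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Log-gases with several species of particles, an integer interaction matrix and arbitrary weights are classified by the cost of computing their partition functions. The partition function is computable in polynomial time if the charges are roots of a system of type $BC_k\oplus E_8\oplus\dots\oplus E_8$, and it is #P-hard in every other case. The solvable gases of classical type are given by Pfaffians, and those of exceptional type by a linear recursion. In particular, a quiver matrix model is solvable for Dynkin and extended Dynkin quivers and is #P-hard for every wild quiver. Complete classifications of planar gases with integer interaction matrix and of translation invariant rational interactions follow.

*2020 Mathematics Subject Classification:* 15B52; 37K10; 17B67; 68Q17

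## 1 Introduction

Orthogonal polynomials solve the log-gas at $\beta=2$, and skew orthogonal polynomials (SOPs) solve it at $\beta=1,4$. The partition functions are determinants or Pfaffians [5], and they are $\tau$-functions of the Toda and Pfaff lattices [1]. Miki, Goda and Tsujimoto [15] showed that multiplying the weight by linear factors generates a discrete Pfaff lattice and the discrete coupled KP equation. The strength of this theory is that it works for every weight.

Gases with several species arise in many places. Examples are the Angelesco and Nikishin ensembles, mixed charge ensembles, and the ADE and quiver matrix models [7, 12, 13]. Some of them are again determinantal or Pfaffian. For many others there are formulas in terms of hyperdeterminants, hyperpfaffians or Berezin integrals [14, 17, 21], but these are sums of exponentially many terms. To our knowledge it has not been determined which interactions admit a theory comparable to that of SOPs.

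In this paper we answer this question for all integer interaction matrices. We call a gas solvable if its partition function can be computed exactly in polynomial time for arbitrary atomic weights. Any determinantal or Pfaffian formula of polynomial size with efficiently computable entries gives such an algorithm. We prove that the gas is solvable when its charges are roots of a finite root system of type $BC$ or $E$, and that its partition function is #P-hard otherwise. Thus, unless $\mathrm{FP}=\mathrm{FP}^{\#\mathrm P}$, Pfaffians and the exceptional Lie algebras account for all solvable cases.

The solvable half rests on known structures: the minor summation formula [18] and the description of ADE models by level one currents [9, 12, 13] (see [4] for related determinantal formulas). The main work is the converse. Dichotomy theorems such as [10] concern spin systems on an arbitrary input graph. The hardness results of Ivanov and Gurvits [11] and of Ohsaka and Matsuoka [16] concern sums of minors of arbitrary matrices. A log-gas has neither freedom, because all pairs interact and the couplings are fixed by the positions. We recover this freedom from the kernel of a Calogero–Moser matrix [2, 20], which we prescribe by a binary Darboux transformation. The resulting sum of determinants is of the kind studied in [11]. Indefinite interactions, which include all wild quivers, need a further step, a $p$-adic interpolation in the inverse temperature.

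The main theorem is stated in Section 2, and Section 3 gives the algorithms. In Section 4 we introduce two transformations of the charges, which reduce every remaining gas to one of two minimal families. These families are proved to be hard in Section 5. Section 6 extends the classification to the plane and to rational interactions, and Section 7 contains concluding remarks.

## 2 Multicomponent log-gases

**Definition 1.** Let $B$ be a symmetric integer $r\times r$ matrix. Consider sites $i=1,\dots,N$ with positions $x_i$, weights $w_i$ and species $a(i)\in\{1,\dots,r\}$, where $a(1)\le\dots\le a(N)$. Put
$$
\Phi(S)=\prod_{\substack{i,j\in S\\ i<j}}(x_j-x_i)^{B_{a(i)a(j)}},\qquad w^S=\prod_{i\in S}w_i,\qquad Z_B=\sum_S w^S\,\Phi(S),
$$
where $S$ runs over the sets that contain exactly $n_a$ sites of species $a$ for each $a$. The problem $\mathcal Z(B)$ is to compute $Z_B$ from rational $x_1<\dots<x_N$, positive rational $w_i$, the species of the sites, and $n_1,\dots,n_r$.

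The matrix $B$ is fixed. All terms of $Z_B$ are positive, and the species occupy disjoint intervals. For one species, $\Phi(S)=\Delta(S)^\beta$, where $\Delta$ is the Vandermonde determinant. We write $\le$ for polynomial time Turing reducibility.

Let $e_1,\dots,e_k$ be orthonormal. The roots of $BC_k$ are $\pm e_c$, $\pm2e_c$ and $\pm e_c\pm e_{c'}$ with $c\neq c'$. The *norm* of a vector is its scalar product with itself, and the roots of $E_8$ have norm 2.

**Theorem 1.** *The following conditions on $B$ are equivalent.*

**(R)** *$B$ is positive semidefinite and its diagonal entries lie in $\{0,1,2,4\}$. Moreover $B_{ab}$ is even if $B_{aa}=4$, and $B_{ab}$ is divisible by $4$ if $B_{aa}=B_{bb}=4$.*

**(R′)** *$B$ is the Gram matrix of vectors each of which is zero or a root of $BC_k\oplus E_8\oplus\dots\oplus E_8$.*

*If they hold, $\mathcal Z(B)$ is solvable in polynomial time. If they fail, $\mathcal Z(B)$ is #P-hard.*

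The equivalence is classical. Clearly (R′) implies (R). Conversely, realize $B$ as a Gram matrix and halve the vectors of norm 4. We obtain a positive definite integral lattice generated by vectors of norm 1 and 2. By Witt's theorem [6, Chapter 4] it is an orthogonal sum of a lattice $\mathbb Z^k$ and root lattices of types $A$, $D$, $E$. Each generator lies in one summand. Types $A$ and $D$ embed in cubic lattices and $E_6,E_7\subset E_8$, which gives (R′).

**Corollary 1.**

1. *Let $A$ be the adjacency matrix of a connected graph, with loops counted twice. The quiver model $B=2I-A$ is solvable if the graph is a Dynkin or extended Dynkin diagram, and is #P-hard otherwise.*
2. *The mixed charge gas $B_{ab}=q_aq_b$ with $q_a\in\mathbb Z$ is solvable if all $|q_a|\le2$, and is #P-hard otherwise.*

For the first statement, (R) says that $2I-A$ is positive semidefinite, which characterizes these diagrams. The second is immediate from (R).

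**Remark 1.** If (R) fails, the one-point function is also #P-hard. The probability that a site is empty is the ratio of the partition functions without and with that site, and we may delete sites one at a time until a single term remains.

All limits below are computed exactly by interpolation.

**Lemma 1.** *Let $\mathbb F$ be a fixed number field. With an oracle for $\mathcal Z(B)$, one can evaluate $Z_B$ in polynomial time for arbitrary distinct $x_i\in\mathbb F$ and arbitrary $w_i\in\mathbb F$.*

*Proof.* Take a basis $\theta_1,\dots,\theta_d$ of $\mathbb F$ over $\mathbb Q$. Write $x_i=i+\sum_k u_{ik}\theta_k$ and $w_i=1+\sum_k v_{ik}\theta_k$ with rational coefficients, and replace the $\theta_k$ by variables. With $c=\max|B_{ab}|$, the product $Z_B\prod_{i<j}(x_j-x_i)^c$ is a polynomial of degree at most $N+cN^2$ in these $d$ variables. Small rational values of the variables give admissible inputs. We interpolate on a grid of such values and substitute the $\theta_k$. ∎

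The same argument gives two further operations, which we use without comment.

- If the input depends rationally on a parameter $\varepsilon$, and the output has a known denominator and polynomially bounded degree, we can compute any Laurent coefficient at $\varepsilon=0$.
- We can prescribe the numbers of particles in a bounded number of groups of sites, by multiplying the weights in each group by a variable and extracting a coefficient.

## 3 Solvable gases

Assume (R′), and let $\gamma_a$ be the vector attached to species $a$, which we call its charge. The partition function factorizes over the orthogonal summands, and a species of charge zero contributes an elementary symmetric polynomial of its weights. It therefore suffices to treat $BC_k$ and $E_8$.

In both cases we first make the system neutral by adding frozen particles at new positions. They multiply $\Phi(S)$ by a nonzero constant and by one factor for each particle of $S$. These factors are rational modifications of the weights, of Christoffel and Geronimus type, and we cancel them by changing the $w_i$.

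**Proposition 1.** *If all charges are roots of $BC_k$, then $\mathcal Z(B)$ is solvable in polynomial time.*

*Proof.* A *letter* is a pair $(\ell,y)$ consisting of a charge $\ell=\pm e_c$ and a position $y$. For a sequence of letters put $P_{st}=1/(y_t-y_s)$ if $\ell_s=-\ell_t$, and $P_{st}=0$ otherwise. The matrix $P$ is skew-symmetric. If $\sum\ell_s=0$, Cauchy's determinant gives
$$
\operatorname{Pf}P=\pm\prod_{s<t}(y_t-y_s)^{(\ell_s,\ell_t)},\tag{1}
$$
with a sign that depends only on the sequence $(\ell_s)$.

Give a site of charge $\pm e_c$ one letter at $x_i$, and a site of charge $\pm e_c\pm e_{c'}$ two letters at $x_i$. Give a site of charge $\pm2e_c$ two letters at $x_i$ and $x_i+\varepsilon$; at the end we take the leading coefficient in $\varepsilon$. Add at most $2N$ frozen one-letter sites of weight 1 to cancel the charge $\sum n_a\gamma_a$. By (1), the Pfaffian of the letters of $S$ and the frozen letters equals $\Phi(S)$ up to the factors just described. The sign is the same for all $S$, because the sites are ordered by species.

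Define a skew-symmetric matrix $W$ as follows. For $s<t$, put $W_{st}=w_i$ if $s,t$ are the two letters of site $i$. Put $W_{st}=w_iw_j$ if $s,t$ are the only letters of sites $i,j$, and $W_{st}=0$ otherwise. For a set $I$ of letters of even size, $\operatorname{Pf}W_I$ is the product of the weights if $I$ is a union of whole sites, and is zero otherwise. The minor summation formula [18] gives
$$
\sum_{I}\operatorname{Pf}P_I\,\operatorname{Pf}W_I=\pm\operatorname{Pf}\begin{pmatrix}P&\mathbb 1\\-\mathbb 1&-W\end{pmatrix}.
$$
It remains to extract the terms that contain all frozen sites and $n_a$ sites of species $a$. ∎

**Remark 2.** The proof also works when the two letters of a site have different positions.

**Proposition 2.** *If all charges are roots of $E_8$, then $\mathcal Z(B)$ is solvable in polynomial time.*

*Proof.* Let $\mathfrak g$ be the Lie algebra of type $E_8$, with a Chevalley basis of root vectors $E_\alpha$. Let $V$ be the level one vacuum module, with vacuum $\mathbf 1$. The modes satisfy
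$$[X_m,Y_n]=[X,Y]_{m+n}+m(X,Y)\delta_{m+n,0},$$
and $X_m\mathbf 1=0$ for $m\ge0$. We use three standard facts [8, 9] about $V$ and the multilinear correlation function $\langle v_1,\dots,v_N\rangle$ of vectors placed at $x_1,\dots,x_N$.

- Let $v_i=(E_{\alpha_i})_{-1}\mathbf 1$ for $i\in S$, and $v_i=\mathbf 1$ otherwise. The correlation function vanishes unless $\sum_S\alpha_i=0$. In that case it equals $\pm\prod_{i<j}(x_j-x_i)^{(\alpha_i,\alpha_j)}$, with a sign that depends only on the sequence of roots.
- For $X\in\mathfrak g$ there is a rational function of $z$, vanishing at infinity and with poles only at the $x_i$, whose expansion at $x_i$ is $\sum_m\langle\dots,X_mv_i,\dots\rangle(z-x_i)^{-m-1}$.
- $(E_\alpha)_{-1}^2\mathbf 1=0$.

Add $n_a$ frozen sites of charge $-\gamma_a$ for each $a$, and let $N$ now count all sites. Let $E^i$ be the root vector of site $i$, and put $v_i=(1+w_iE^i_{-1})\mathbf 1$. By the first fact it suffices to compute $T=\langle v_1,\dots,v_N\rangle$ for arbitrary weights.

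Multiply all weights by a variable $t$. Then $T$ is a polynomial of degree at most $N$ with $T(0)=1$. Consider the power series
$$b_{i,m}(X)=\langle\dots,X_mv_i,\dots\rangle/T.$$
They are linear in $X$ and vanish for $m\ge2$. By the second fact,
$$
b_{i,-1}=\sum_{j\ne i}\left(\frac{b_{j,0}}{x_i-x_j}+\frac{b_{j,1}}{(x_i-x_j)^2}\right),\qquad
b_{i,-2}=-\sum_{j\ne i}\left(\frac{b_{j,0}}{(x_i-x_j)^2}+\frac{2b_{j,1}}{(x_i-x_j)^3}\right).\tag{2}
$$
By the third fact, $v_i=g\mathbf 1$ with $g=\exp(w_iE^i_{-1})$. Hence $gX_mg^{-1}v_i=0$ for $m\ge0$. Using $[E^i,[E^i,X]]=-2(E^i,X)E^i$, we obtain for $m=0,1$
$$
b_{i,m}(X)=w_i(E^i,X)\delta_{m,1}-w_i\,b_{i,m-1}([E^i,X])+w_i^2(E^i,X)\,b_{i,m-2}(E^i).\tag{3}
$$
Every term on the right contains a factor $t$. So (2) and (3) form a linear recursion for the Taylor coefficients of $2N\dim\mathfrak g$ series. Finally, $E^i_{-1}v_i=\partial v_i/\partial w_i$ gives
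$$
t\,\frac{d}{dt}\log T=\sum_i w_i\,b_{i,-1}(E^i).
$$
Thus $N$ steps of the recursion determine $T$. The recursion has fixed rational coefficients, so all numbers that occur have polynomial size. ∎

## 4 Transformations of the charges

Now let $B$ be arbitrary. Let $L$ be the quotient of $\mathbb Z^r$ by the radical of $B$, with the induced nondegenerate form, and let $\gamma_a$ be the images of the basis vectors. Define $\Sigma$ to be the smallest subset of $L$ that contains the $\gamma_a$ and is closed under the operations
$$
\alpha\mapsto-\alpha,\qquad\qquad \alpha,\alpha'\mapsto\alpha+\alpha'\quad\text{if }(\alpha,\alpha')<0 .
$$

**Lemma 2.** *If $B'$ is the Gram matrix of a finite list of elements of $\Sigma$, then $\mathcal Z(B')\le\mathcal Z(B)$.*

*Proof.* By Lemma 1 we may use arbitrary distinct positions and arbitrary weights. Reordering the species changes $\Phi(S)$ by a sign that depends only on the $n_a$. A species is deleted by taking $n_a=0$, and it is repeated by splitting its sites into two groups. It remains to realize the two operations.

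*Exchange of particles and holes.* Let $X$ be the set of sites of species $a$, and let $H=X\setminus S$. For $i\in X$ put $p_i=\prod_{j<i}(x_i-x_j)\prod_{j>i}(x_j-x_i)$, where $j$ runs over $X$. For any other position $y$,
$$
\Delta(X\setminus H)=\frac{\Delta(X)\Delta(H)}{\prod_{i\in H}p_i},\qquad
\prod_{i\in X\setminus H}(y-x_i)=\frac{\prod_{i\in X}(y-x_i)}{\prod_{i\in H}(y-x_i)}.
$$
So the holes form a species of charge $-\gamma_a$ with weights $w_i^{-1}p_i^{-B_{aa}}$. The weights of the other species are multiplied by known nonzero factors. Since sites of weight zero can be deleted, every instance with charge $-\gamma_a$ arises in this way.

*Fusion.* Let $(\alpha,\alpha')=-b<0$, and suppose that we need $n$ particles of charge $\alpha+\alpha'$. Replace each of their sites by a site of charge $\alpha$ at $x_i$ with weight $w_i$ and a site of charge $\alpha'$ at $x_i+\varepsilon$ with weight 1. Take $n$ particles of each new species. If the two species occupy the index sets $S$ and $S'$, the term has a pole of order $b|S\cap S'|$ in $\varepsilon$. The coefficient of $\varepsilon^{-bn}$ therefore comes from $S=S'$. It is the required partition function, up to a sign that depends only on $n$. ∎

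**Theorem 2.** *If (R) fails, then $\Sigma$ contains a vector whose norm is not in $\{0,1,2,4\}$, or two vectors of norm $4$ whose scalar product is not in $\{0,\pm4\}$.*

*Proof.* Suppose that it contains neither. We derive (R).

Let $\delta\in\Sigma$ be nonzero and of norm 0. Since the form is nondegenerate, some $\gamma=\pm\gamma_a$ has $(\gamma,\delta)<0$. Then $\gamma+j\delta\in\Sigma$ for all $j\ge0$, and its norm is negative for large $j$. This is excluded, so every nonzero element of $\Sigma$ has positive norm.

Write a nonzero $v\in L$ as a sum of as few elements of $\Sigma$ as possible. Two terms with negative scalar product could be fused, so all scalar products between the terms are nonnegative. Hence $(v,v)>0$, and $B$ is positive semidefinite.

Finally, let $\alpha\in\Sigma$ have norm 4, let $\gamma\in\Sigma$ have norm 1 or 2, and suppose that $(\alpha,\gamma)$ is odd. By the Cauchy–Schwarz inequality we may assume $(\alpha,\gamma)=1$, so that $\alpha-\gamma\in\Sigma$. If $\gamma$ has norm 1, then $\alpha-\gamma$ has norm 3. If $\gamma$ has norm 2, then $\alpha-\gamma$ has norm 4 and $(\alpha,\alpha-\gamma)=3$. Both are excluded, and (R) follows. ∎

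By Lemma 2 and Theorem 2, it remains to prove hardness for the two families
$$
B=(\beta),\quad \beta\notin\{0,1,2,4\},\qquad\text{and}\qquad
B=\begin{pmatrix}4&c\\c&4\end{pmatrix},\quad c\notin\{0,\pm4\}.\tag{4}
$$
A wild quiver leads to the first family with $\beta<0$.

## 5 Hardness of the minimal gases

We first prove hardness of an auxiliary problem, and then reduce it to each gas in (4).

Fix distinct points $x_j$ and numbers $C_{ij}=C_{ji}$. Introduce indeterminates $\xi_{jk}$ and the series $\xi_j(y)=\sum_{k\ge1}\xi_{jk}y^k$. Let $\mathsf E$ be the linear functional on polynomials in the $\xi_{jk}$ given by Wick's rule. There are no contractions within one site, and for $i\ne j$
$$
\mathsf E[\xi_i(y)\xi_j(y')]=C_{ij}\Lambda_{ij}(y,y'),\qquad
\Lambda_{ij}(y,y')=\log\frac{(x_i+y-x_j-y')(x_i-x_j)}{(x_i+y-x_j)(x_i-x_j-y')}.
$$
In particular,
$$
\mathsf E\prod_je^{\xi_j(y_j)}=\prod_{i<j}e^{C_{ij}\Lambda_{ij}(y_i,y_j)}.\tag{5}
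$$

**Definition 2.** The problem $\mathcal G(\lambda,\mu,\nu)$ has two kinds of sites, *dipoles* $l$ and *probes* $e$. The constant $C_{ij}$ is $\lambda$ for two dipoles, $\mu$ for two probes, and $\nu$ for a dipole and a probe. Given positions and parameters $d_l$ in $\mathbb Q(\sqrt{-1})$, compute
$$
Q=\mathsf E\Big[\prod_l(d_l+\xi_{l1})\prod_e\big(\xi_{e2}+\tfrac12\xi_{e1}^2\big)\Big].
$$

**Theorem 3.** *Let $\lambda>0$, $\mu$, $\nu$ be rational, with $\nu^2\notin\{0,\lambda\}$. Then $\mathcal G(\lambda,\mu,\nu)$ is #P-hard.*

We need two lemmas. The first is a form of the boson–fermion correspondence. Put
$$
T_j^{00}=\xi_{j1},\qquad T_j^{10}=\xi_{j2}+\tfrac12\xi_{j1}^2,\qquad T_j^{01}=\xi_{j2}-\tfrac12\xi_{j1}^2 .
$$

**Lemma 3.** *Let all $C_{ij}=1$. Give each site a type $k_jk_j'\in\{00,10,01\}$ and a constant $d_j$, with $d_j=0$ unless the type is $00$. Then*
$$
\mathsf E\prod_j\big(d_j+T_j^{k_jk_j'}\big)=\det M,\qquad M_{jj}=d_j,\qquad
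M_{ij}=[y^{k_i}y'^{\,k_j'}]\,\frac1{x_i+y-x_j-y'}\quad(i\neq j).
$$

*Proof.* By Wick's rule and Cauchy's determinant, for every set $J$ of sites,
$$
\mathsf E\prod_{j\in J}\frac{e^{\xi_j(y_j)-\xi_j(y_j')}}{y_j-y_j'}=\det\left(\frac1{x_i+y_i-x_j-y_j'}\right)_{i,j\in J}.
$$
Adding $d_j-(y_j-y_j')^{-1}$ to the $j$-th factor therefore replaces the $j$-th diagonal entry by $d_j$. Now use
$$
\frac{e^{\xi_j(y)-\xi_j(y')}-1}{y-y'}=T_j^{00}+T_j^{10}y+T_j^{01}y'+\cdots
$$
and compare coefficients. ∎

The block of $M$ that belongs to dipoles at $z_1,\dots,z_m$ is the Calogero–Moser matrix
$$
X_{ll}=d_l,\qquad X_{ll'}=\frac1{z_l-z_{l'}}\quad(l\ne l').
$$
We identify a vector $(\psi_l)$ with the function $\psi(z)=\sum_l\psi_l/(z-z_l)$. It lies in the right kernel of $X$ if and only if
$$
\psi(z)=\psi_l\left(\frac1{z-z_l}-d_l\right)+O(z-z_l)\qquad\text{for all }l.\tag{6}
$$
The left kernel is described by (6) with $+d_l$ in place of $-d_l$. The next lemma lets us prescribe both kernels.

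**Lemma 4.** *Let $f,g$ be columns of $n$ monic polynomials over $\mathbb Q$, with $\deg f_s=\deg g_s=\delta_s$ and $\delta_1>\dots>\delta_n$. Put*
$$
\Omega(z)=t\,\mathbb 1+\int_0^zfg^T,\qquad \tau=\det\Omega,\qquad \varphi=\Omega^{-1}f,\qquad \varphi^{*T}=g^T\Omega^{-1}.
$$

1. *The degree of $\tau$ is $m=\sum_s(2\delta_s+1)$, and its discriminant is a nonzero polynomial in $t$.*
2. *Suppose that the zeros $z_l$ of $\tau$ are simple. Then there are $d_l$ such that the components of $\varphi$ form a basis of the right kernel of $X$, and those of $\varphi^*$ form a basis of the left kernel. Moreover $d_l=p(z_l)/\tau'(z_l)^2$, where $p$ is a polynomial computable from $f,g,t$ in polynomial time.*

*Proof.* Put $D(z)=\operatorname{diag}(z^{\delta_s})$. Then $\Omega=zD(z)\big(H+O(1/z)\big)D(z)$, where $H_{ss'}=1/(\delta_s+\delta_{s'}+1)$ is positive definite. This gives the degree of $\tau$, and also
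$$
\varphi_s,\ \varphi_s^*=O(z^{-\delta_s-1})\qquad(z\to\infty).\tag{7}
$$

Let $h_s=2\delta_s+1$. The coefficient of $t^{n-j}$ in $\tau$ is a sum of principal $j\times j$ minors, and it has degree exactly $h_1+\dots+h_j$. Substitute $z=\zeta t^{1/h_j}$ and let $t\to\infty$. Since $h_1>\dots>h_n$, only the terms with $t^{n-j+1}$ and $t^{n-j}$ dominate. They give $h_j$ distinct nonzero limiting values of $\zeta$. Together these account for all $m$ zeros, which are therefore simple for large $t$. This proves the first statement.

For the second we start from
$$
(\Omega^{-1})'=-\varphi\varphi^{*T}.\tag{8}
$$
At $z_l$ the matrix $\Omega^{-1}$ has a simple pole. Write $\varphi=\rho/(z-z_l)+\varphi_0+\cdots$ and $\varphi^*=\rho^*/(z-z_l)+\varphi_0^*+\cdots$. By (8), the residue of $\Omega^{-1}$ is $\rho\rho^{*T}\neq0$, and
$$\rho\varphi_0^{*T}+\varphi_0\rho^{*T}=0.$$
Hence $\varphi_0=-d_l\rho$ and $\varphi_0^*=d_l\rho^*$ for a scalar $d_l$. With (6) and (7), this puts the components of $\varphi$ and $\varphi^*$ in the two kernels.

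Taking residues in the definitions of $\varphi$ and $\varphi^*$ gives $\rho^{*T}f(z_l)=g(z_l)^T\rho=1$. So $d_l=-g(z_l)^T\varphi_0$, which has the stated form because $\tau\varphi$ is polynomial.

If $c^T\varphi=0$ for a constant vector $c$, then $c^T\Omega^{-1}$ is constant by (8). It vanishes at infinity, so $c=0$. Thus the components of $\varphi$ are independent, and the same argument applies to $\varphi^*$.

Finally, let $\psi$ be any element of the right kernel. The row $\psi\varphi^{*T}$ has no residues, so it has a rational primitive $\Psi$. By (7) we may take $\Psi_s=O(z^{-\delta_s-1})$. The residue of $\Psi$ at $z_l$ is $-\psi_l\rho^{*T}$. Consequently $\psi+\Psi f$ has no poles and vanishes at infinity, so it is zero. Then
$$(\Psi\Omega)'=(\psi+\Psi f)g^T=0,$$
and $\psi=-\Psi f=-(\Psi\Omega)\varphi$ is a constant linear combination of the $\varphi_s$. Both kernels therefore have dimension $n$. ∎

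*Proof of Theorem 3.* Put $q=\nu/\sqrt\lambda$, so that $q\notin\{0,\pm1\}$. After rescaling the dipole variables and the $d_l$ by $\sqrt\lambda$, we may take $(\lambda,\nu)=(1,q)$. We reduce from counting perfect matchings in a bipartite graph, which is #P-hard [19]. Let the graph have $h+h$ vertices and edges $e=1,\dots,n$. We may assume that one perfect matching $S_0$ is known, since it can be found in polynomial time if it exists.

*The matrices.* Write $\mathbb Z^n=\mathbb Z^h\oplus\bigoplus_v\mathbb Z^{\deg v-1}$, where $v$ runs over the right vertices. Let $U_e\in\mathbb Z^h$ be the unit vector of the left end of $e$. To the edges at a right vertex $v$ assign vectors $V_e\in\mathbb Z^{\deg v-1}$, namely the unit vectors and the negative of their sum. Any $\deg v-1$ of these form a unimodular basis.

For a set $S$ of edges, let $M_S$ have columns $U_e$ for $e\in S$ and $V_e$ for $e\notin S$. It can be nonsingular only if $|S|=h$. Moreover $(\det M_S)^2$ equals 1 if $S$ is a perfect matching, and 0 otherwise.

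*The sites.* Place probe $e$ at the point $e$. By Hermite interpolation choose $f,g$ as in Lemma 4, with degrees $3n-1,\dots,2n$, such that
$$
f(e)=V_e,\qquad f'(e)=U_e,\qquad g(e)=U_e,\qquad g'(e)=V_e .
$$
Let $t$ be a large integer for which $\tau$ has simple zeros. The discriminant has degree at most $2mn$ in $t$, so any $2mn+1$ consecutive integers contain such a value. Take the dipoles $(z_l,d_l)$ of Lemma 4.

Below, $\Theta$ denotes quantities bounded by $2^{\mathrm{poly}(n)}$, independently of $t$. Since $t\varphi=(\mathbb 1+t^{-1}\int_0^z fg^T)^{-1}f$, the values and first derivatives of $t\varphi$ at the probes differ from those of $f$ by at most $\Theta/t$. The same holds for $t\varphi^*$ and $g$.

*The expansion.* Represent the probe variables as $q\xi_e+\eta_e$. Here $\xi$ has $C_{ij}=1$ on all sites, while $\eta$ is independent of $\xi$, lives on the probes, and has $C_{ij}=\mu-q^2$. The factor of probe $e$ becomes
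$$
q_+T_e^{10}+q_-T_e^{01}+q\,\eta_{e1}T_e^{00}+\big(\eta_{e2}+\tfrac12\eta_{e1}^2\big),\qquad q_\pm=\tfrac12q(1\pm q)\ne0 .
$$
Expand the product and apply the functional to $\eta$. By Lemma 3, $Q$ is a linear combination of $4^n$ determinants with coefficients bounded by $\Theta$. Each determinant consists of $X$ bordered by at most $n$ rows and columns.

The corank of $X$ is $n$, so the determinants with fewer than $n$ bordering rows vanish. For the others, choose bases in which $X$ is the direct sum of an invertible block and a zero block. This shows that the determinant equals
$$
\kappa\,\det\big(t\varphi^{(k_e)}(e)\big)_e\,\det\big(t\varphi^{*(k_e')}(e)\big)_e ,
$$
where $\kappa\neq0$ does not depend on the types $k_ek_e'$.

Replace $t\varphi,t\varphi^*$ by $f,g$, at the cost of an error $|\kappa|\Theta/t$. The columns of the two determinants are then $(U_e,U_e)$ for type 10, $(V_e,V_e)$ for type 01, and $(V_e,U_e)$ for type 00. Each determinant vanishes unless exactly $h$ of its columns are of the form $U_e$. So type 00 does not contribute, and
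$$
Q=\kappa\Big(q_+^hq_-^{n-h}\sum_S(\det M_S)^2+O(\Theta/t)\Big).
$$
Let $Q_0$ be the single determinant with type 10 on $S_0$ and type 01 elsewhere. Then $Q_0=\kappa(1+O(\Theta/t))$. For a suitable $t$ with polynomially many digits, $Q/Q_0$ determines the number of perfect matchings.

*Precision.* The polynomial $\tau$ has polynomial size. Its leading coefficient, its discriminant and its values at the probes give an integer $R$ of polynomial size with the following property. All $z_l$, all $d_l$ and all entries of $Q_0$ have modulus at most $R$, and they become algebraic integers after multiplication by $R$. The number $Q_0$ is symmetric in the $z_l$, hence rational, and it is nonzero. Therefore $|Q_0|\ge R^{-m-n}$.

Both $Q$ and $Q_0$ are polynomials in the $d_l$ and the reciprocals of the differences of positions. Their degrees are polynomially bounded and their coefficient sums are at most $2^{\mathrm{poly}(n)}$. It thus suffices to approximate $z_l$ and $\sqrt\lambda\,d_l$ in $\mathbb Q(\sqrt{-1})$ to polynomially many digits, which takes polynomial time. We obtain $Q$ from the oracle and compute $Q_0$ directly. ∎

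We now realize dipoles and probes inside the gas.

**Lemma 5.** *Let $C_{ij}=B_{a(i)a(j)}$. For each of $N$ sites, let $O_j$ be $d_j+\xi_{j1}$ or $\xi_{j2}+\frac12\xi_{j1}^2$. Suppose that $B_{a(j)a(j)}\ge3$ in the first case and $B_{a(j)a(j)}\geq5$ in the second. Then $\mathsf E\prod_jO_j$ can be computed from values of $Z_B$ on $3N$ sites, in time polynomial in the input size and $\max|B_{ab}|$.*

*Proof.* Let $\Phi(x)$ denote the product $\Phi$ over all $N$ sites. By (5),
$$
\mathsf E\prod_je^{\xi_j(y_j)}=\frac{\Phi(x+y)}{\Phi(x)}\prod_jg_j(y_j),\qquad
g_j(y)=\prod_{i\ne j}\Big(1+\frac y{x_j-x_i}\Big)^{-C_{ij}} .
$$
Replace site $j$ by a cluster of three consecutive sites $x_j+k\varepsilon$, $k=0,1,2$, with weights $c_{jk}\,g_j(k\varepsilon)$. In the two cases we take
$$
(c_{jk})=(d_j-\varepsilon^{-1},\ \varepsilon^{-1},\ 0),\qquad\qquad (c_{jk})=\frac1{2\varepsilon^2}(1,-2,1),
$$
and we put $o_j=1$ and $o_j=2$ respectively. Let $n_a$ be the number of clusters of species $a$.

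Group the terms of $Z_B$ by the occupation numbers of the clusters. A singly occupied cluster applies a difference quotient to a function that is analytic near $x_j$, so it contributes $O(1)$. Hence the group in which every cluster is singly occupied tends to $\Phi(x)\,\mathsf E\prod_jO_j$ as $\varepsilon\to0$.

Every other group has a cluster with two or three particles. With $\beta=B_{a(j)a(j)}$, such a cluster contributes $O(\varepsilon^{\beta-2o_j})$ or $O(\varepsilon^{3\beta-3o_j})$. Both exponents are positive, so these groups tend to zero. ∎

**Theorem 4.** *The problem $\mathcal Z(B)$ is #P-hard for every matrix in (4).*

*Proof.* **The case $\beta\ge5$.** Lemma 5 gives $\mathcal G(\beta,\beta,\beta)\le\mathcal Z((\beta))$, and Theorem 3 applies.

**The case $\beta=3$.** We reduce from $\beta=12$. Replace the site $(x_j,w_j)$ by the three sites $x_j+kw_j\varepsilon^2$, $k=0,1,2$, with weights $(1,-2,1)/(2w_j\varepsilon^3)$. Double the number of particles. A cluster with one particle contributes $O(\varepsilon)$, and a cluster with three contributes $O(\varepsilon^9)$. A cluster with two particles contributes, in the limit,
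$$
\frac{w_j^3\varepsilon^6(-2-2+8)}{4w_j^2\varepsilon^6}=w_j .
$$
Two such clusters interact through $(x_j-x_i)^{12}$. So the limit is $Z_{(12)}$.

**Two species of norm 4.** Lemma 5 provides dipoles of both species. For the second species put $\zeta=\xi/2$, so that $\zeta$ has $C_{ij}=1$. Place two of its dipoles at $x$ and $x+\varepsilon$, and call their variables $\zeta_1$ and $\tilde\zeta_1$. Consider the factor
$$
(\zeta_1+\varepsilon^{-1})(\tilde\zeta_1-\varepsilon^{-1}).
$$
The contraction of $\zeta_1$ with $\tilde\zeta_1$ is $\varepsilon^{-2}$, and it cancels the constant term. With all other sites, $\tilde\zeta_1$ contracts as $\zeta_1+2\varepsilon\zeta_2+\cdots$ does at the point $x$. So the factor tends to $\zeta_1^2+2\zeta_2$, which is twice a probe. Hence $\mathcal G(4,1,c/2)\le\mathcal Z(B)$. Theorem 3 applies because $c\notin\{0,\pm4\}$.

**The case $\beta<0$.** We first compute $Z_{(k^2\beta)}$ in time polynomial in $k$ and the input size. Replace site $j$ by the sites $x_j+\varepsilon,\dots,x_j+k\varepsilon$, with weights $w_j,1,\dots,1$, and take $kn$ particles. A term with $m_j$ particles in cluster $j$ has order $\varepsilon^{\beta\sum m_j(m_j-1)/2}$. Since $\beta<0$, the most singular terms are those with all $m_j\in\{0,k\}$. Their sum has leading coefficient $\Delta(1,\dots,k)^{\beta n}Z_{(k^2\beta)}$.

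Next we pass from these negative exponents to positive ones. Let $p\ge7$ be a prime that exceeds $|\beta|$ and the number of sites. Suppose that the weights are integers and that the positions are integers with $x_i\equiv i\pmod p$. Then $u_S=\Delta(S)^{p-1}\equiv1\pmod p$. For integers $y$ put
$$
F(y)=\sum_Sw^Su_S^{\,y}=Z_{((p-1)y)} .
$$
By the binomial series, for every $J\geq1$ and every integer $y$,
$$
F(y)\equiv\sum_{j<J}\binom yj\sum_Sw^S(u_S-1)^j\pmod{p^J}.
$$
The right side is a polynomial in $y$ of degree less than $J$.

Taking $k=(p-1)l$ above, we can compute $F$ at the nodes $y_l=\beta(p-1)l^2$ for $l=1,\dots,J$. The denominators in Lagrange's formula for these nodes divide $(\beta(p-1))^{J-1}J!\,(2J)!$. Their $p$-adic valuation is at most $3J/(p-1)\le J/2$. So we obtain $F(y)$ modulo $p^{\lfloor J/2\rfloor}$ for every integer $y$. If $y$ is positive and polynomially bounded, $F(y)$ is an integer of polynomial size. A polynomially large $J$ then determines it exactly.

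The restriction on positions and weights is removed as in Lemma 1. Put
$$x_i=i+p(s_1u_i+s_2u_i'),\qquad w_i=s_1v_i+s_2v_i',$$
with integers $u_i,u_i',v_i,v_i'$. For $y>0$, the partition function is a polynomial in $s_1,s_2$, and we interpolate it from integer values. Any input over $\mathbb Q(\sqrt{-1})$ is reached in this way.

Now take an instance of $\mathcal G(5,5,5)$ with $N$ sites, and choose $p>3N$ of polynomial magnitude. By Lemma 5 we can evaluate the same instance of $\mathcal G(\beta',\beta',\beta')$ for $\beta'=(p-1)y$, $y=1,\dots,N+1$. By Wick's rule its value is a polynomial in $\beta'$ of degree at most $N$. Interpolation gives the value at $\beta'=5$, which is #P-hard by Theorem 3. ∎

Propositions 1 and 2, Lemma 2, and Theorems 2 and 4 together prove Theorem 1.

## 6 Extensions to planar gases and rational interactions

Let $K$ be a symmetric integer matrix. The planar gas is obtained from Definition 1 by taking distinct positions $z_i\in\mathbb Q(\sqrt{-1})$ and the pair factor $|z_j-z_i|^{2K_{a(i)a(j)}}$. For nonnegative entries, its partition function is the squared norm of a Laughlin or Halperin wave function with respect to the given weights.

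**Theorem 5.** *The planar gas is solvable in polynomial time if $K$ is positive semidefinite with diagonal entries in $\{0,1\}$. Otherwise it is #P-hard.*

*Proof.* In the first case $K$ is the Gram matrix of vectors $0$ and $\pm e_c$. Give a site of charge $\pm e_c$ a letter of that charge at $z_i$, and a letter from an orthogonal copy of the lattice at $\bar z_i$. Proposition 1 and Remark 2 apply.

For real positions the problem contains $\mathcal Z(2K)$, so it is hard unless $2K$ satisfies (R). The only remaining case is that some $K_{aa}=2$. We keep that species alone. Its partition function is a polynomial in the real and imaginary parts of the positions. By interpolation we can therefore compute
$$\sum_Sw^S\Delta(x_S)^2\Delta(y_S)^2$$
for independent $x$ and $y$. Split the sites into two groups with prescribed particle numbers. Put $x_i=\varepsilon y_i$ in the first group and $x_i=1+\varepsilon y_i$ in the second. The leading coefficient in $\varepsilon$ is $Z_B$ at the positions $y_i$, with $B=\left(\begin{smallmatrix}4&2\\2&4\end{smallmatrix}\right)$. This is hard by Theorem 4. ∎

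The solvable planar gases are thus products of one-component and two-component plasmas at the free fermion coupling.

Theorem 1 also classifies gases with one species and a more general interaction. Let $F\in\mathbb Q(x)$ be nonzero, with $F(-x)=\pm F(x)$, and put
$$
Z_F=\sum_{|S|=n}w^S\prod_{\substack{i,j\in S\\ i<j}}F(x_j-x_i).
$$
The input is as in Definition 1, and no difference $x_j-x_i$ is a pole of $F$.

**Theorem 6.** *The sum $Z_F$ is computable in polynomial time if $F$ is a constant multiple of*
$$
1,\qquad x,\qquad x^2,\qquad x^4,\qquad x^2(x^2-a^2)\qquad\text{or}\qquad\frac{x^2}{x^2-a^2},
$$
*where $a^2\in\mathbb Q\setminus\{0\}$. Otherwise it is #P-hard.*

*Proof.* The monomials are covered by Theorem 1. For the last two functions, give each site a letter $e_1$ at $x_i$ and a letter $\pm e_1$ at $x_i+a$, and use Remark 2 over $\mathbb Q(a)$.

For the converse, let $m(\alpha)$ be the order of $F$ at $\alpha\in\overline{\mathbb Q}$. This function is even and has finite support. The proof of Lemma 1 applies to $Z_F$, starting from widely spaced positions. Given distinct $\alpha_1,\dots,\alpha_r$, place a group of sites at $\alpha_b+\varepsilon x_i$ for each $b$, and prescribe the particle number of each group. The leading coefficient in $\varepsilon$ is a nonzero multiple of $Z_B$ with $B_{bb'}=m(\alpha_{b'}-\alpha_b)$.

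If one of these matrices violates (R), then $Z_F$ is hard. Suppose that all of them satisfy (R). Then $m(0)\in\{0,1,2,4\}$, and $m$ is a positive definite function on the group generated by its support. If $m$ vanishes away from 0, then $F$ is a multiple of one of the four monomials.

Otherwise choose a homomorphism $\ell$ from this group to $\mathbb Z$ that is injective on the support together with 0. The trigonometric polynomial $\sum_\alpha m(\alpha)e^{\sqrt{-1}\,\ell(\alpha)\theta}$ is nonnegative. By the Fejér–Riesz theorem it equals $\big|\sum_{k=0}^du_ke^{\sqrt{-1}\,k\theta}\big|^2$ with $d\geq1$. Its top coefficient $m(a)\neq0$ satisfies
$$
2|m(a)|=2|u_0u_d|\le\sum_k|u_k|^2=m(0).
$$
This excludes $m(0)=0$ and $m(0)=1$. It also excludes $m(0)=4$, since (R) would make $m(a)$ divisible by 4. So $m(0)=2$ and equality holds, which forces $u_1=\dots=u_{d-1}=0$. The support of $m$ is then $\{0,\pm a\}$, with $m(a)=\pm1$. ∎

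The interaction $x^2(x^2-1)$ is that of the discrete symplectic ensembles [3]. The interaction $x^2/(x^2-a^2)$ is a Cauchy determinant.

## 7 Concluding remarks

We have classified the log-gases with integer interaction matrix by the complexity of their partition functions. Every solvable gas in our list is a product of gases given by Pfaffians and gases of type $E$. Every other gas can count perfect matchings. Unless $\mathrm{FP}=\mathrm{FP}^{\#\mathrm P}$, no efficiently computable analogue of the SOPs, or of the kernel factorization of [15], can give the one-point function of such a gas for all weights. This applies in particular to wild quivers and to the hyperpfaffian ensembles of [17] that contain a charge larger than 2.

The hardness statements concern exact computation in the worst case. They do not exclude closed formulas for special weights, such as Selberg's integral, nor efficient approximation.

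Three questions remain open here. The first is the classification for non-integer matrices $B$. The second is the gas in which the species share one interval and interact through $|x-y|^{B_{ab}}$. Theorem 1 settles this gas when (R) fails, or when all off-diagonal entries are even. The third is the extension of Theorem 6 to arbitrary rational functions $F(x,y)$, where we expect root systems with a nontrivial monodromy to appear.
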